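\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand\fii{\varphi}
\newcommand\eq{\leftrightarrow}
\newcommand\TO{\Rightarrow}
\newcommand\EQ{\Leftrightarrow}
\newcommand\ET{\bigwedge}
\newcommand\sset{\subseteq}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\lh[1]{\lvert#1\rvert}
\newcommand\zero{\mathbf0}
\newcommand\IPC{\mathbf{IPC}}
\newcommand\M{\mathit}
\newcommand\sys[2]{#1\text-\mathit{#2}}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\textup{\theenumi}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{A one-step implicational translation of intuitionistic proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

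\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek proved that intuitionistic tautologies can be made implicational with only a
polynomial change in the length of their extended Frege ($\M{EF}$) or substitution Frege
($\M{SF}$) proofs, and that $\M{EF}$ proofs of implicational tautologies can be efficiently
confined to the implicational fragment. We derive both results, including their versions for
subframe and cofinal-subframe logics, from a single translation that removes $\land$, $\lor$,
and~$\bot$ together.

The translation commutes with substitution. The second result therefore holds for $\M{SF}$ as
well, which answers a question of Je\v r\'abek, and the exponential separation of $\M{EF}$
from~$\M{SF}$ passes to the implicational fragment as an immediate corollary.
\end{abstract}

\section{Introduction}

In contrast to classical logic, exponential lower bounds are known for extended Frege proofs in
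intuitionistic logic ($\IPC$). The first were found by Hrube\v s~\cite{hru}, and Je\v
r\'abek~\cite{sfef} turned them into a separation of $\M{EF}$ from~$\M{SF}$ for every
superintuitionistic logic of unbounded branching. The hard tautologies use disjunctions, but Je\v
r\'abek~\cite{implic} went on to show that implication alone accounts for the complexity of
intuitionistic proofs. His main result has two parts. Every \emph{tautology} can be replaced with
an implicational one that is equally hard for $\M{EF}$ and for~$\M{SF}$
\cite[Thm.~3.9, Cor.~3.10]{implic}, and the other connectives can be removed from any $\M{EF}$
\emph{proof} of an implicational tautology \cite[Prop.~4.9, Thm.~4.14]{implic}. Both parts extend
to suitable logics with disjunction-free axioms.

The argument in~\cite{implic} eliminates $\bot$, $\lor$, and~$\land$ by three different
transformations. The first two each need one proof for $\M{EF}$ and another for~$\M{SF}$. The third
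does not apply to~$\M{SF}$, so short implicational $\M{SF}$ proofs of the separating tautologies
are built by hand, by way of a negative translation. A later paper~\cite{simp} gives a much shorter
direct proof of the implicational lower bound, but it bypasses the two simulation results, for
which we know of no proof other than the original one.

Our aim is to prove both results by one translation. We fix a finite set of atoms~$V$, depending
only on the tautology being proved, and consider lists of implicational formulas that end in atoms
from~$V$. Up to equivalence, such lists form a Heyting algebra, and its laws have short
implicational proofs. Moreover, every such list is equivalent to an instance of the \emph{generic}
list $\p{p_v\to v:v\in V}$. We replace each variable~$p$ of a proof with a generic list, and
evaluate the lines of the proof in the algebra. A substitution for~$p$ then becomes a substitution
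for the~$p_v$ that leaves $V$ alone, so the substitution rule translates to itself. In particular,
the implicational fragment simulates full~$\M{SF}$, which answers \cite[Question~5.2]{implic}.

The new ingredient is the use of generic lists over a fixed~$V$; the others have known sources.
Disjunction of lists is the Russell--Prawitz definition~\cite{praw} with the quantifier restricted
to~$V$. That atomic instances suffice there is Ferreira's instantiation overflow~\cite{ferr}, and
it is also the basis of \cite[Thm.~3.9]{implic}. Our implicational tautologies are essentially
those of Statman~\cite{stat}. Keeping one conjunct per atom is an idea from \cite[L.~4.7]{implic}.
The operator~$j$ that does this for us is a finite form of the Russell--Prawitz
modality~\cite{aczel}; it is a nucleus, and nuclei were connected to subframe logics by
Bezhanishvili and Ghilardi~\cite{bg}. The recursion in Lemma~\ref{lem:halve}, which is needed only
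for proper extensions of~$\IPC$, is the one from the proof of \cite[Thm.~4.14]{implic}, restated
for lists.

Section~\ref{sec:prelim} contains definitions and two standard lemmas. In Section~\ref{sec:taut} we
set up the translation and prove the result on tautologies (Theorem~\ref{thm:taut}). In
Section~\ref{sec:proofs} we prove the result on proofs (Theorem~\ref{thm:proofs}) and deduce the
separation. No result of~\cite{implic} is used.

\section{Preliminaries}\label{sec:prelim}

Formulas are built from variables by means of $\to,\land,\lor,\bot$. Variables and~$\bot$ are
\emph{atoms}, and $\psi\sset\fii$ means that $\psi$ is a subformula of~$\fii$. Implication
associates to the right. For a list of formulas $\Gamma=\p{\gamma_0,\dots,\gamma_{n-1}}$, we
abbreviate $\gamma_0\to\dots\to\gamma_{n-1}\to\fii$ as $\Gamma\to\fii$. If $v$ is an atom, it is
called the \emph{head} of $\Gamma\to v$.

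The Frege system $\sys\IPC F$ has modus ponens and the axiom schemata
\begin{gather*}
\alpha\to\beta\to\alpha,\qquad
(\alpha\to\beta\to\gamma)\to(\alpha\to\beta)\to\alpha\to\gamma,\qquad
\bot\to\gamma,\\
\alpha\land\beta\to\alpha,\qquad\alpha\land\beta\to\beta,\qquad
\alpha\to\beta\to\alpha\land\beta,\\
\alpha\to\alpha\lor\beta,\qquad\beta\to\alpha\lor\beta,\qquad
\alpha\lor\beta\to(\alpha\to\gamma)\to(\beta\to\gamma)\to\gamma.
\end{gather*}
Throughout the paper, $C$ is either $\{\to\}$ or $\{\to,\bot\}$; the first case is the main one. The
fragment of a logic~$L$ with connectives from~$C$ is denoted~$L_C$. The fragment $\IPC_C$ is
axiomatized by modus ponens and the schemata above that are written in~$C$ (see \cite{horn}).

A \emph{superintuitionistic (si)} logic extends $\IPC$ with further axiom schemata, which we assume
to be finite in number. It is a \emph{subframe} logic if these can be chosen implicational, and a
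\emph{cofinal-subframe} logic if they can be chosen as $\{\to,\bot\}$-formulas (see~\cite{cz}). A
list of axioms~$\Gamma$ may be replaced with the single axiom $(\Gamma\to p)\to p$, where $p$ is
new. Thus, all our proof systems belong to logics~$M$ of the form $\IPC+\Phi$ or $\IPC_C+\Phi$, and
$\sys MF$ has the one \emph{proper axiom}~$\Phi$.

The system $\sys M{EF}$ allows in addition pairs of extension axioms $q\to\psi$, $\psi\to q$, where
the variable~$q$ is absent from~$\psi$, from earlier extension axioms, and from the conclusion. The
system $\sys M{SF}$ extends $\sys MF$ with the rule that infers any substitution instance of an
earlier line. The choice of a finite axiomatization affects these systems only polynomially, since
instances of a fixed derivable rule have linear-size derivations.

We obtain the circuit systems $\sys M{CF}$ and $\sys M{SCF}$ from $\sys MF$ and $\sys M{SF}$,
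respectively, by storing a proof as a dag with one node for each distinct subformula. When working
in these systems, we store all formulas and lists in this way. A derivation \emph{of a list} is one
that includes all its members. We call derivations \emph{short} if they can be constructed in
polynomial time from the data at hand.

The next two lemmas are standard (cf.\ \cite[\S3]{sfef}, and \cite[\S2]{bb} for $\M{SCF}$). We
include the proofs to show that they need no connectives besides those of~$M$.

\begin{Lem}\label{lem:ded}
Given an $\sys MF$ or $\sys M{CF}$ derivation of $\fii$ from $\Pi,\Gamma$, there is a short
derivation of\/ $\Gamma\to\fii$ from~$\Pi$ in the same system.
\end{Lem}
\begin{proof}
Replace each line $\alpha$ with $\Gamma\to\alpha$, and fill the gaps using the formulas
\[\alpha\to\Gamma\to\alpha,\qquad\Gamma\to\gamma\quad(\gamma\in\Gamma),\qquad
(\Gamma\to\alpha\to\beta)\to(\Gamma\to\alpha)\to\Gamma\to\beta.\]
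These have short proofs that insert the members of~$\Gamma$ one by one, by the fixed derivable rules
$\alpha\to\beta\mathrel/\alpha\to\gamma\to\beta$, \ $\beta\mathrel/\gamma\to\beta$, and
$\alpha\to\beta\to\delta\mathrel/(\gamma\to\alpha)\to(\gamma\to\beta)\to\gamma\to\delta$.
\end{proof}
We refer to an application of Lemma~\ref{lem:ded} as \emph{discharging}~$\Gamma$.

\begin{Lem}\label{lem:circ}
Proofs of~$\fii$ in $\sys M{EF}$ and in $\sys M{CF}$ can be constructed from each other in time
polynomial in the size of the proof and the length of~$\fii$ as a formula. The same holds for
$\sys M{SF}$ and $\sys M{SCF}$.
\end{Lem}
\begin{proof}
An $\M{SF}$ proof is turned into an $\M{SCF}$ proof by merging equal subformulas. In an $\M{EF}$
proof, we also identify each extension variable with its definition, so that extension axioms take
the form $\psi\to\psi$.

Conversely, consider a circuit proof of~$\fii$. Put $q_\alpha=\alpha$ for atoms, and take a new
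variable~$q_\alpha$ for every other subformula~$\alpha$ of the proof. Let $E_\alpha$ list the
\emph{definitions}
\[q_{\beta\circ\gamma}\to(q_\beta\circ q_\gamma),\qquad
(q_\beta\circ q_\gamma)\to q_{\beta\circ\gamma}\]
for all compound $\beta\circ\gamma\sset\alpha$. If $\alpha$ is an axiom, $q_\alpha$ follows
from~$E_\alpha$ in a constant number of steps, and so does $q_\beta$ from $q_\alpha$,
$q_{\alpha\to\beta}$, and $E_{\alpha\to\beta}$. Also, $E_\fii$ yields $q_\psi\to\psi$ and
$\psi\to q_\psi$ by induction on $\psi\sset\fii$. With the definitions as extension axioms, this
converts a $\M{CF}$ proof to an $\M{EF}$ proof.

Given an $\M{SCF}$ proof, we prove $E_\alpha\to q_\alpha$ in~$\M{SF}$ for each line~$\alpha$. For
axioms, discharge~$E_\alpha$ above. For modus ponens, we get $E_{\alpha\to\beta}\to q_\beta$ in the
same way, and remove the definitions outside~$E_\beta$, starting from the top of the dag. When the
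turn of $q_{\gamma\circ\delta}$ comes, it occurs only in its own definition, which becomes trivial
upon substituting $q_\gamma\circ q_\delta$ for it. If $\rho(\alpha)$ is inferred from~$\alpha$ by a
substitution~$\rho$, we substitute $q_{\rho(\beta)}$ for each variable~$q_\beta$,
$\beta\sset\alpha$; this maps $E_\alpha$ into $E_{\rho(\alpha)}$, and we add the missing premises.
At the end, substituting $\psi$ for each~$q_\psi$ in $E_\fii\to q_\fii$ makes the premises trivial
and yields~$\fii$.
\end{proof}

\section{Implicational tautologies}\label{sec:taut}

We begin with the algebra of lists. A list should be read as the conjunction of its members.

\begin{Def}\label{def:lists}
Let $V$ be a nonempty list of distinct atoms, which includes $\bot$ iff $\bot\in C$. A
\emph{$V$-list} is a nonempty list of $C$-formulas whose heads are in~$V$. We interpret
$\land,\to,\lor,\bot$ by the following operations on $V$-lists:
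\begin{align*}
X\sqcap Y&=\text{the concatenation of $X$ and $Y$},\\
X\TO Y&=\p{X\to\eta:\eta\in Y},\\
X\sqcup Y&=\p{(X\to v)\to(Y\to v)\to v:v\in V},\\
\zero&=\p\bot\text{ if $\bot\in C$, and }\zero=V\text{ otherwise.}
\end{align*}
The operation that interprets a binary connective~$\circ$ is written~$\odot$, and $\alpha[\vec X]$
is the value of a formula $\alpha(\vec p)$ at $V$-lists~$\vec X$. We also put
\[X\EQ Y=(X\TO Y)\sqcap(Y\TO X),\qquad jX=\p{(X\to v)\to v:v\in V}.\]
\end{Def}

In what follows, $V$ counts as a part of the input.

\begin{Lem}\label{lem:sound}
The following hold in $\sys{\IPC_C}{CF}$ for all $V$-lists $\vec X$ and~$X$.
\begin{enumerate}
\item\label{it:rule}
If $\alpha_0,\dots,\alpha_{m-1}\vdash_\IPC\beta$ are fixed formulas, then $\beta[\vec X]$ has a short
derivation from $\alpha_0[\vec X],\dots,\alpha_{m-1}[\vec X]$.
\item\label{it:j}
$X\EQ jX$ has a short proof.
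\end{enumerate}
\end{Lem}
\begin{proof}
\ref{it:rule}: Fix a natural deduction derivation of $\beta$ from the~$\alpha_i$ with no extra
variables, and evaluate all its formulas at~$\vec X$. It has a constant number of inferences, so it
is enough to simulate each rule in polynomial time.

The rules for~$\land$ are trivial. Elimination of~$\to$ is repeated modus ponens, and introduction
of~$\to$ is Lemma~\ref{lem:ded}. From~$\zero$ we get every $v\in V$, hence every formula
$\Gamma\to v$. From either $X$ or~$Y$ we get $(X\to v)\to(Y\to v)\to v$ by modus ponens and
discharging.

For elimination of~$\lor$, suppose that under some side assumptions we have derived $X\sqcup Y$, and
we have derivations of~$Z$ from~$X$ and from~$Y$. Let $\Gamma\to v$ be a member of~$Z$, where
$v\in V$, and assume~$\Gamma$. Then each of $X$ and~$Y$ yields~$v$, so we obtain $X\to v$ and
$Y\to v$. Now $X\sqcup Y$ gives~$v$, and we discharge~$\Gamma$.

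\ref{it:j}: From $X$ and $X\to v$ we get~$v$, hence $X$ yields~$jX$. Conversely, let $\Gamma\to v$ be
a member of~$X$, where $v\in V$, and assume $jX$ and~$\Gamma$. Then $X$ yields~$v$, so we obtain
$X\to v$. Now $jX$ gives~$v$, and we discharge~$\Gamma$.
\end{proof}

By~\ref{it:rule}, we can calculate with~$\EQ$ as with ordinary equivalence, at polynomial cost per
step. Besides symmetry and transitivity, this includes the \emph{replacement} rule
\[X\EQ X',\ Y\EQ Y'\ \mathrel/\ (X\odot Y)\EQ(X'\odot Y').\]

To translate a formula, we evaluate it at generic lists and apply~$j$ after each operation. This
keeps the lists from growing, and it returns them to the generic shape.

\begin{Def}\label{def:star}
For every formula~$\alpha$, we define $C$-formulas $\alpha_v$, $v\in V$, and the $V$-list
\[\alpha^*=\p{\alpha_v\to v:v\in V}\]
by induction on~$\alpha$. For variables~$p$, the $p_v$ are distinct new variables outside~$V$.
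Otherwise,
\[\bot_v=\zero\to v,\qquad(\alpha\circ\beta)_v=(\alpha^*\odot\beta^*)\to v.\]
\end{Def}
In other words,
\begin{equation}\label{eq:hom}
\bot^*=j\zero,\qquad(\alpha\circ\beta)^*=j(\alpha^*\odot\beta^*).
\end{equation}
Each subformula of~$\alpha$ contributes $O(\lh V^2)$ nodes to the dag of~$\alpha^*$. For a
substitution~$\rho$, let $\rho^*$ be the substitution that maps each $p_v$ to $(\rho(p))_v$ and
fixes~$V$. Since it fixes~$V$, it commutes with the operations on lists. By induction on~$\alpha$, we
obtain the literal identity
\begin{equation}\label{eq:subst}
\rho^*(\alpha^*)=(\rho(\alpha))^*.
\end{equation}

It remains to choose~$V$, and the tautology that will stand for a given formula.

\begin{Def}\label{def:hat}
Given a formula~$\fii$, let $V$ consist of a new variable~$x_\psi$ for each $\psi\sset\fii$, and
of~$\bot$ if $\bot\in C$. Let $\Delta$ be the concatenation of the lists
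\[\p{x_{\psi\circ\chi}}\EQ\bigl(\p{x_\psi}\odot\p{x_\chi}\bigr)\quad
\text{for $\psi\circ\chi\sset\fii$,}\qquad
\p{x_\bot}\EQ\zero\quad\text{if $\bot\sset\fii$.}\]
We put $\hat\fii=\Delta\to x_\fii$, and define a substitution~$\sigma$ by $\sigma(x_\psi)=\psi$.
\end{Def}
Written out in full, $\hat\fii$ is a $C$-formula with $O(\lh\fii^2)$ symbols.

\begin{Lem}\label{lem:back}
There is a short $\sys\IPC F$ proof of $\sigma(\hat\fii)\to\fii$ in which every subformula with main
connective outside~$C$ is a subformula of~$\fii$.
\end{Lem}
\begin{proof}
It suffices to prove the members of~$\sigma(\Delta)$. All of them are axioms or have the form
$\Gamma\to\gamma$ with $\gamma\in\Gamma$, except for the formulas
$\sigma(\p{x_\psi}\sqcup\p{x_\chi})\to\psi\lor\chi$. Here the premise for $v=x_{\psi\lor\chi}$ is
\[(\psi\to\psi\lor\chi)\to(\chi\to\psi\lor\chi)\to\psi\lor\chi,\]
which gives $\psi\lor\chi$ using two axioms.
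\end{proof}

The next proposition is the only simulation we need. Both theorems follow by checking its
hypothesis, which for $L=\IPC$ already holds by Lemma~\ref{lem:sound}.

\begin{Prop}\label{prop:main}
Let $\Phi$ be a $C$-formula, $L=\IPC+\Phi$, and let $M$ be $L$ or $\IPC_C+\Phi$. Assume that
$\Phi[\vec X]$ has short $\sys M{CF}$ proofs for all $V$ and all $V$-lists~$\vec X$. Let $P$ be
$\M{EF}$ or~$\M{SF}$. Then from an $\sys LP$ proof of~$\fii$, an $\sys MP$ proof of~$\hat\fii$ can be
computed in polynomial time.
\end{Prop}
\begin{proof}
By Lemma~\ref{lem:circ}, we may work with $\M{CF}$ or $\M{SCF}$ instead. Take $V$ from
Definition~\ref{def:hat}. We first prove $\alpha^*$ for each line~$\alpha$ of the given proof in
turn.

Suppose $\alpha=\theta(\beta_0,\dots,\beta_{k-1})$, where $\theta$ is one of the finitely many axiom
schemata. By induction on~$\theta$, using \eqref{eq:hom}, Lemma~\ref{lem:sound}~\ref{it:j}, and
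replacement, we get a short proof of
\[\alpha^*\EQ\theta[\beta_0^*,\dots,\beta_{k-1}^*].\]
The right-hand side has a short proof by assumption if $\theta=\Phi$, and by
Lemma~\ref{lem:sound}~\ref{it:rule} otherwise.

If $\alpha$ is inferred from $\beta$ and $\beta\to\alpha$, we have proved $\beta^*$ and
$j(\beta^*\TO\alpha^*)$. We obtain $\beta^*\TO\alpha^*$ by Lemma~\ref{lem:sound}~\ref{it:j}, and
then~$\alpha^*$.

If $\alpha=\rho(\beta)$ is inferred by substitution, then $\alpha^*$ follows from~$\beta^*$ by the
substitution~$\rho^*$, in view of~\eqref{eq:subst}.

We now have a proof of~$\fii^*$. Let $\tau$ be the substitution that maps $p_v$ to $x_p\to v$ for all
variables~$p$ of~$\fii$, and put $X_\psi=\tau(\psi^*)$. Applying $\tau$ to the whole proof
(in~$\M{CF}$) or to the members of~$\fii^*$ (in~$\M{SCF}$), we get a proof of~$X_\fii$. Since
\[X_p=j\p{x_p},\qquad X_\bot=j\zero,\qquad X_{\psi\circ\chi}=j(X_\psi\odot X_\chi),\]
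we can derive $X_\psi\EQ\p{x_\psi}$ from~$\Delta$ for all $\psi\sset\fii$, from the atoms up. Each
step appends a short derivation: remove~$j$ by Lemma~\ref{lem:sound}~\ref{it:j}, use replacement for
the immediate subformulas, and apply the corresponding part of~$\Delta$. Thus, $x_\fii$ has a short
$\sys{\IPC_C}{CF}$ derivation from $X_\fii$ and~$\Delta$. Discharging $\Delta$ in this derivation
gives~$\hat\fii$.
\end{proof}

\begin{Thm}\label{thm:taut}
The $C$-formula~$\hat\fii$ and the substitution~$\sigma$ are computable from~$\fii$ in polynomial
time, and they satisfy the following.
\begin{enumerate}
\item\label{it:back}
The formula $\sigma(\hat\fii)\to\fii$ has a short $\sys\IPC F$ proof.
\item\label{it:forth}
Let $L$ be a subframe logic if $C=\{\to\}$, or a cofinal-subframe logic if $C=\{\to,\bot\}$, and let
$P$ be $\M{EF}$ or~$\M{SF}$. From an $\sys LP$ proof of~$\fii$, an $\sys LP$ proof of~$\hat\fii$ can
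be computed in polynomial time.
\end{enumerate}
\end{Thm}
\begin{proof}
Part~\ref{it:back} is Lemma~\ref{lem:back}. For~\ref{it:forth}, write $L=\IPC+\Phi$ with a
$C$-formula $\Phi(p_0,\dots,p_{k-1})$. There are short $\sys\IPC{CF}$ proofs of
$\ET(X\TO Y)\eq(\ET X\to\ET Y)$, and $\ET\zero=\bot$ if $\bot\in C$. By induction on~$\Phi$, we
obtain short $\sys\IPC{CF}$ proofs of
\begin{equation}\label{eq:conj}
\ET\Phi[\vec X]\eq\Phi\Bigl(\ET X_0,\dots,\ET X_{k-1}\Bigr).
\end{equation}
The right-hand side is an axiom of~$L$, hence Proposition~\ref{prop:main} applies with $M=L$.
\end{proof}

\begin{Rem}
If $\bot$ does not occur in~$\fii$, the implicational version of~$\hat\fii$ serves for
cofinal-subframe logics too, because the list~$\Delta$ for $C=\{\to,\bot\}$ has a short derivation
from the one for $C=\{\to\}$. Indeed, apart from weakenings, its only new members are
$x_{\psi\lor\chi}\to(x_\psi\to\bot)\to(x_\chi\to\bot)\to\bot$, and these follow from
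$x_{\psi\lor\chi}\to(x_\psi\to x_\chi)\to(x_\chi\to x_\chi)\to x_\chi$.
\end{Rem}

\section{Implicational proofs}\label{sec:proofs}

The proof of~$\hat\fii$ that we have constructed leaves the $C$-fragment only in~\eqref{eq:conj},
where it deals with the proper axiom. We now avoid this step, assuming that $L_C$ is finitely
axiomatizable. This is also the hypothesis of \cite[Thm.~4.14]{implic}; without it, $L_C$ would have
no Frege system.

\subsection{Proper axioms}

\begin{Lem}\label{lem:halve}
Let $\Phi(p_0,\dots,p_{k-1})$ be a $C$-formula such that $L=\IPC+\Phi$ satisfies $L_C=\IPC_C+\Phi$.
Then $\Phi[\vec X]$ has short $\sys{L_C}{CF}$ proofs for all $V$ and all $V$-lists~$\vec X$.
\end{Lem}
\begin{proof}
By~\eqref{eq:conj} for the lists $\p{p_i,q_i}$, the formula
$\Phi(p_0\land q_0,\dots,p_{k-1}\land q_{k-1})$ is equivalent in~$\IPC$ to a conjunction of
$C$-formulas. These belong to~$L_C$, so they follow in~$\IPC$ from finitely many instances of~$\Phi$
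by $C$-formulas. Thus, we can fix tuples $\vec\theta_0,\dots,\vec\theta_{r-1}$ of $C$-formulas in the
variables $\vec p,\vec q$ such that
\begin{equation}\label{eq:halve}
\Phi(\vec\theta_0),\dots,\Phi(\vec\theta_{r-1})\vdash_\IPC
\Phi(p_0\land q_0,\dots,p_{k-1}\land q_{k-1}).
\end{equation}

Let $t$ be least such that each $X_i$ has at most $2^t$ members. If $t=0$, then $\Phi[\vec X]$
consists of an instance of~$\Phi$. Otherwise, cut each $X_i$ into two nonempty lists $Y_i,Z_i$ with
at most $2^{t-1}$ members; if $X_i$ is a singleton, take $Y_i=Z_i=X_i$. The lists
$\vec\theta_u[\vec Y,\vec Z]$ also have at most $2^{t-1}$ members, because $X\TO Y$ has as many
members as~$Y$, and $\zero$ is a singleton when $\bot\in C$. We prove
$\Phi\bigl[\vec\theta_u[\vec Y,\vec Z]\bigr]$ for each $u<r$ recursively.
Lemma~\ref{lem:sound}~\ref{it:rule} applied to~\eqref{eq:halve} then gives
$\Phi[Y_0\sqcap Z_0,\dots,Y_{k-1}\sqcap Z_{k-1}]$, and $\Phi[\vec X]$ follows by replacement.

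There are at most $(r+1)^t$ recursive calls, and each level of the recursion adds $O(4^t)$ nodes to
the dag of the arguments. As $t$ is logarithmic in the size of the input, the total time is
polynomial.
\end{proof}

\begin{Thm}\label{thm:proofs}
Let $L$ be a si logic axiomatizable by $C$-formulas such that $L_C$ is finitely axiomatizable, say
$L_C=\IPC_C+\Phi$; for example, $L=\IPC$. Let $P$ be $\M{EF}$ or~$\M{SF}$. From an $\sys LP$ proof of
a formula~$\fii$, the following can be computed in polynomial time:
\begin{enumerate}
\item\label{it:hat}
an $\sys{L_C}P$ proof of~$\hat\fii$;
\item\label{it:nf}
an $\sys LP$ proof of~$\fii$, with proper axiom~$\Phi$, in which every subformula with main
connective outside~$C$ is a subformula of~$\fii$.
\end{enumerate}
In particular, if $\fii$ is a $C$-formula, we obtain an $\sys{L_C}P$ proof of~$\fii$.
\end{Thm}
\begin{proof}
Since $L$ is axiomatizable by $C$-formulas, $L=\IPC+\Phi$. Hence \ref{it:hat} follows from
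Proposition~\ref{prop:main} and Lemma~\ref{lem:halve}. For~\ref{it:nf}, we pass from $\hat\fii$ to
$\sigma(\hat\fii)$. In $\M{SF}$ this is one inference. In $\M{EF}$, we rename the extension variables
away from $V$ and~$\fii$, and apply $\sigma$ to the whole proof. We conclude~$\fii$ by
Lemma~\ref{lem:back}.
\end{proof}

\subsection{Exponential separation}

For the full language, the following is known.
\begin{Thm}[Je\v r\'abek {\cite[\S6]{sfef}}]\label{thm:sfef}
There are intuitionistic tautologies $\fii_n$, with $\sys\IPC{SF}$ proofs computable in time
$n^{O(1)}$, such that for every si logic~$L$ of unbounded branching, all $\sys L{EF}$ proofs
of~$\fii_n$ have size $2^{n^{\Omega(1)}}$.
\end{Thm}
Its implicational form \cite[Thm.~4.22]{implic} now follows with no need to inspect the tautologies
or their proofs.
\begin{Cor}\label{cor:sep}
There are implicational formulas, with $\sys{\IPC_\to}{SF}$ proofs computable in time $n^{O(1)}$,
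whose $\sys L{EF}$ proofs have size $2^{n^{\Omega(1)}}$ for every si logic~$L$ of unbounded
branching.
\end{Cor}
\begin{proof}
Take $\hat\fii_n$ for $C=\{\to\}$. The upper bound is Theorem~\ref{thm:proofs}~\ref{it:hat}
for~$\IPC$. For any si logic~$L$, applying $\sigma$ and Lemma~\ref{lem:back} as above turns an
$\sys L{EF}$ proof of~$\hat\fii_n$ of size~$s$ into one of~$\fii_n$ of size $(s+n)^{O(1)}$, which
gives the lower bound.
\end{proof}

\section{Conclusion}

The reduction of intuitionistic $\M{EF}$ and $\M{SF}$ to implicational logic rests on two facts about
lists of formulas with heads in a fixed finite set. They obey the laws of~$\IPC$ with short proofs,
and up to equivalence they are all instances of one list. The first fact handles axioms and modus
ponens, and the second handles substitution.

The paper~\cite{implic} also has supplementary results on ordinary Frege systems and on logics whose
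axioms need disjunction (see Theorems 3.6, 3.8, and~4.5 there), which we have not revisited. Our
translation relies on sharing subformulas, so it leaves the following unanswered.
\begin{Que}
Does $\sys{\IPC_\to}F$ polynomially simulate $\sys\IPC F$ on implicational tautologies?
\end{Que}

\begin{thebibliography}{99}
\bibitem{aczel}
P.~Aczel, \emph{The Russell--Prawitz modality}, Mathematical Structures in Computer Science 11
(2001), 541--554.

\bibitem{bg}
G.~Bezhanishvili and S.~Ghilardi, \emph{An algebraic approach to subframe logics. Intuitionistic
case}, Annals of Pure and Applied Logic 147 (2007), 84--100.

\bibitem{cz}
A.~Chagrov and M.~Zakharyaschev, \emph{Modal logic}, Oxford University Press, 1997.

\bibitem{ferr}
F.~Ferreira, \emph{Comments on predicative logic}, Journal of Philosophical Logic 35 (2006), 1--8.

\bibitem{horn}
A.~Horn, \emph{The separation theorem of intuitionist propositional calculus}, Journal of Symbolic
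Logic 27 (1962), 391--399.

\bibitem{hru}
P.~Hrube\v s, \emph{A lower bound for intuitionistic logic}, Annals of Pure and Applied Logic 146
(2007), 72--90.

\bibitem{sfef}
E.~Je\v r\'abek, \emph{Substitution Frege and extended Frege proof systems in non-classical logics},
Annals of Pure and Applied Logic 159 (2009), 1--48.

\bibitem{implic}
E.~Je\v r\'abek, \emph{Proof complexity of intuitionistic implicational formulas}, Annals of Pure
and Applied Logic 168 (2017), 150--190; arXiv:1512.05667.

\bibitem{bb}
E.~Je\v r\'abek, \emph{On the proof complexity of logics of bounded branching}, Annals of Pure and
Applied Logic 174 (2023); arXiv:2004.11282.

\bibitem{simp}
E.~Je\v r\'abek, \emph{A simplified lower bound for implicational logic}, Bulletin of Symbolic Logic
31 (2025); arXiv:2303.15090.

\bibitem{praw}
D.~Prawitz, \emph{Natural deduction: A proof-theoretical study}, Almqvist \& Wiksell, 1965.

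\bibitem{stat}
R.~Statman, \emph{Intuitionistic propositional logic is polynomial-space complete}, Theoretical
Computer Science 9 (1979), 67--72.
\end{thebibliography}

\end{document}
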